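# Recognizing strongly perfect graphs is coNP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is strongly perfect if each of its induced subgraphs has a stable set meeting all its maximal cliques. Berge and Duchet introduced these graphs in 1984, and the complexity of recognizing them has remained open. We prove that the problem is coNP-complete, even for weakly chordal graphs with stability number at most three. We also prove that every strongly perfect graph is an induced subgraph of a minimal non-strongly-perfect graph, and that recognizing these minimal graphs is DP-complete. The constructions build on the forcing argument that Chudnovsky and Dibek used for claw-free graphs.

## 1. Introduction

Graphs are finite, simple and nonempty. A stable set is *strong* if it meets every inclusion-wise maximal clique. A graph is *strongly perfect* if every induced subgraph has a strong stable set. Such graphs are perfect [1]. A *minimal obstruction* is a graph that is not strongly perfect, but whose proper induced subgraphs all are.

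We consider two open problems about this class.

**Recognition.** Can strongly perfect graphs be recognized in polynomial time? This is listed as open by Hujdurović, Milanič and Ries [9] and by Chiarelli et al. [2]. The closest known results are the following.

- Deciding whether a given stable set is strong is coNP-complete (Zang [15]).
- Deciding whether a graph has a strong stable set is NP-hard (Hoàng [8]), even for weakly chordal graphs [9].
- Perfect graphs can be recognized in polynomial time [3]. Recognizing perfectly orderable graphs, a subclass of the strongly perfect graphs, is NP-complete [11].
- Tao, Yang and Zang [13] recently proved that it is coNP-complete to decide whether every maximal stable set of a graph is strong. That property is not hereditary.

None of these settles the question. In particular, a hard property can become easy when it is required of all induced subgraphs, as happens with $\chi=\omega$.

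**Forbidden induced subgraphs.** What are the minimal obstructions? Wang [14] found all the claw-free ones, and Chudnovsky and Dibek [4] gave a shorter proof. A list conjectured in 1990 for general graphs turned out to be incomplete. Further families were found by Maffray and by Chudnovsky, Dibek and Seymour; see [5].

### New results

A *hole* is an induced cycle of length at least four, and an *antihole* is the complement of a hole. A graph is *weakly chordal* if neither it nor its complement has a hole of length at least five.

**Theorem 1.** *Recognizing strongly perfect graphs is coNP-complete. This remains true for weakly chordal graphs whose vertex set is the union of three cliques.*

Hence the problem is hard for stability number at most three. This is sharp, since it is polynomial for stability number at most two (Section 7).

**Theorem 2.** *Every strongly perfect graph on $n$ vertices is an induced subgraph of a minimal obstruction on $11n$ vertices. In particular, there are $2^{\Omega(n^2)}$ non-isomorphic minimal obstructions on $11n$ vertices.*

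Recall that DP is the class of intersections of a language in NP with a language in coNP.

**Theorem 3.** *Recognizing minimal obstructions is DP-complete.*

Thus, unless NP = coNP, the class of minimal obstructions is not in NP. Under that assumption, the minimal obstructions cannot be described by any list of constructions in which membership has a polynomial-time checkable certificate. In this precise sense there is no analogue of the Strong Perfect Graph Theorem for strongly perfect graphs.

### The method

Following [4], a *clown* is an even hole together with one more vertex, its *hat*, adjacent to exactly two consecutive vertices of the hole. No strong stable set of a clown contains the hat. The central idea of [4, Lemmas 3.10 and 3.11] is that conditions on individual vertices of a strong stable set can be traded for attached even holes. Forced vertices are also used in [5].

We place the hats in one large clique, or near-clique, and route the hole of each clown through other hats. In an induced subgraph, a hat whose hole is not entirely present yields a strong stable set. So an induced subgraph with no strong stable set obeys rules of the form "if this vertex is present, then so are those". These rules let us control all induced subgraphs at once.

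## 2. Preliminaries

We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. A vertex is *complete* to a set if it is adjacent to all its members. We use three standard facts.

**(F1)** *A stable set $S$ is strong if and only if, for every clique $Q$ disjoint from $S$, some vertex of $S$ is complete to $Q$.*

If $S$ is strong, extend $Q$ to a maximal clique to find such a vertex. Conversely, the condition implies that no clique disjoint from $S$ is maximal.

**(F2)** *If $S$ is strong in $G$ and $S\subseteq U\subseteq V(G)$, then $S$ is strong in $G[U]$.*

This follows from (F1).

To *substitute* graphs $B_v$ for the vertices $v$ of a graph $J$, take their disjoint union and add all edges between $B_u$ and $B_v$ whenever $uv\in E(J)$. The maximal cliques of the result are the sets $\bigcup_{v\in Q}Q_v$, where $Q$ is a maximal clique of $J$ and each $Q_v$ is a maximal clique of $B_v$. So if $T$ is strong in $J$ and each $S_v$ is strong in $B_v$, then $\bigcup_{v\in T}S_v$ is strong. Applying this to induced subgraphs gives the third fact.

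**(F3)** *Strongly perfect graphs are closed under substitution, and in particular under disjoint union.*

Call $d$ a *leader* of a vertex set $D$ if $d\in D$ and $N[d']\subseteq N[d]$ for every $d'\in D$. Both of our constructions rest on the following lemma.

**Lemma 4.** *Let $c$ be a vertex of a graph $H$ such that every component of $H-N[c]$ is a clique. Then $c$ belongs to a strong stable set of $H$ if and only if each of these components has a leader in $H$.*

*Proof.* Suppose that each component has a leader. Let $S$ consist of $c$ and one leader from each component. Then $S$ is stable. A maximal clique $Q$ that does not contain $c$ contains a non-neighbour $d'$ of $c$. Let $d\in S$ be the chosen leader of the component of $d'$. Then $Q\subseteq N[d']\subseteq N[d]$, so $d\in Q$ by maximality. Hence $S$ is strong.

Conversely, let $S$ be a strong stable set containing $c$, and let $D$ be a component of $H-N[c]$. A maximal clique that meets $D$ lies in $D\cup N(c)$, so it meets $S$ inside $D$. Since $D$ is a clique, $S\cap D$ is a single vertex $d$, and $d$ lies in every maximal clique meeting $D$. Given $d'\in D$ and $u\in N[d']$, extend $\{d',u\}$ to a maximal clique. This clique contains $d$, so $u\in N[d]$. Thus $d$ is a leader. ∎

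## 3. Membership in coNP

The definition of strong perfection has three alternating quantifiers, so membership in coNP needs an argument. We use two published theorems.

- A graph is perfect if and only if it has no odd hole and no odd antihole [6].
- If $H$ is perfect, then every nonnegative vector $x\in\mathbb R^{V(H)}$ with $x(Q)\le1$ for all cliques $Q$ is a convex combination of incidence vectors of stable sets (Chvátal [7], building on Fulkerson and Lovász). Here $x(Q)=\sum_{v\in Q}x_v$.

A related characterization of strong perfection by families of maximal cliques goes back to Berge and Duchet [1].

**Proposition 5.** *Recognizing strongly perfect graphs is in coNP.*

*Proof.* We allow two kinds of certificate that $G$ is not strongly perfect:

1. an odd hole or odd antihole of $G$;
2. a nonempty set $U\subseteq V(G)$ and maximal cliques $Q_1,\dots,Q_r$ of $G[U]$, with $r\le |U|+1$, such that no nonnegative $x\in\mathbb R^U$ satisfies $x(Q_1)=\dots=x(Q_r)=1$.

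Both can be checked in polynomial time, the second by linear programming. The first shows that $G$ is not perfect. The second shows that $G[U]$ has no strong stable set, since the incidence vector of such a set would be a solution.

Now suppose that $G$ is not strongly perfect and has no certificate of the first kind. Then $G$ is perfect. Choose $H=G[U]$ with no strong stable set, and consider the equations
$$x(Q)=1\qquad\text{for every maximal clique }Q\text{ of }H.\tag{1}$$
A nonnegative solution would be a convex combination of incidence vectors of stable sets. A stable set meets each clique at most once, so every stable set with a positive coefficient would be strong. Hence (1) has no nonnegative solution.

The augmented matrix of (1) has $|U|+1$ columns. A basis of its rows is therefore an equivalent subsystem with at most $|U|+1$ equations. This is a certificate of the second kind. ∎

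## 4. Hardness of recognition

### 4.1 A graph built from two forests

A *system* consists of a finite nonempty set $C$, two forests $F_0,F_1$ with vertex set $C$, and a family of pairwise disjoint two-element subsets of $C$, called *conflicts*. Each conflict is labelled $\{p_0,p_1\}$, where $p_0$ is required to be isolated in $F_1$, and $p_1$ to be isolated in $F_0$.

A *core* of the system is a nonempty set $X\subseteq C$ such that

- no conflict is a subset of $X$, and
- every vertex of $X$ has degree at least two in $F_0[X]$ or in $F_1[X]$.

Let $E_0,E_1$ be disjoint copies of the edge sets of $F_0,F_1$. The *graph of the system* is the graph $G$ on $C\cup E_0\cup E_1$ defined as follows.

- Two distinct vertices of $C$ are adjacent unless they form a conflict.
- $E_0$ and $E_1$ are cliques, and there are no edges between them.
- A vertex $c\in C$ is adjacent to $e\in E_i$ unless $c$ is an end of $e$.

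If $a$–$c$–$b$ is a path in $F_i$, then $a$, $b$ and the two edges of this path form a hole of length four in $G$. Together with $c$ they form a clown with hat $c$. Note also that
$$\text{for each conflict }\{p_0,p_1\},\text{ the vertex }p_{1-i}\text{ is complete to }E_i\cup(C\setminus\{p_0,p_1\}).\tag{2}$$

**Proposition 6.** *The graph $G$ is strongly perfect if and only if the system has no core.*

*Proof.* Suppose that $X$ is a core. Let $H$ be the subgraph of $G$ induced by $X$ and the members of $E_0\cup E_1$ with both ends in $X$. The set $X$ is a clique. It is maximal in $H$, because every other vertex of $H$ has two non-neighbours in $X$.

Let $c\in X$. The components of $H-N_H[c]$ are the nonempty sets among $D_0,D_1$, where $D_i$ is the set of edges of $F_i[X]$ incident with $c$. These sets are cliques, and $|D_i|\ge2$ for some $i$. For any $e=ca$ in this $D_i$, choose another member $e'=cb$. Then $a$ is adjacent to $e'$ but not to $e$, so $e$ is not a leader. By Lemma 4, no strong stable set of $H$ contains $c$. This holds for every vertex of the maximal clique $X$, so $H$ has no strong stable set.

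Conversely, suppose that there is no core. Let $H=G[U]$ be an induced subgraph, and put $X=U\cap C$. We find a strong stable set of $H$.

*Case 1: $X=\emptyset$.* Then $H$ is a disjoint union of at most two cliques. Take one vertex from each.

*Case 2: $X$ includes a conflict $\{p_0,p_1\}$.* Every clique of $H$ lies in $C\cup E_i$ for some $i$. By (2) and (F1), the stable set $\{p_0,p_1\}$ is strong.

*Case 3: $X$ is a nonempty clique.* Since $X$ is not a core, some $c\in X$ has degree at most one in both $F_0[X]$ and $F_1[X]$. The components of $H-N_H[c]$ are the nonempty sets among
$$D_i=\{e\in U\cap E_i: c\text{ is an end of }e\},\qquad i=0,1,$$
and they are cliques. If $|D_i|=1$, its only member is a leader. If $|D_i|\ge2$, then some $e\in D_i$ has its other end outside $X$. For every $e'\in D_i$ we then have
$$N_H[e']\subseteq (U\cap E_i)\cup(X\setminus\{c\})=N_H[e],$$
so $e$ is a leader. Lemma 4 gives a strong stable set of $H$. ∎

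**Proposition 7.** *The graph $G$ is weakly chordal, and its vertex set is the union of three cliques.*

*Proof.* For $i=0,1$, the set $E_i$ together with the member $p_{1-i}$ of each conflict is a clique, by (2). The remaining vertices of $C$ form the third clique.

Let $R$ be a hole of $G$. We show that it has length four. Suppose first that $R$ contains a conflict $\{p_0,p_1\}$, and consider either arc of $R$ from $p_0$ to $p_1$. If its interior contains a vertex of $C$, then this vertex is adjacent to both ends, so the arc has length two. Otherwise the interior lies in a single $E_i$, and the arc has length two by (2). So $|R|=4$.

If $R$ contains no conflict, then $R\cap C$ is a clique, and so consists of at most two consecutive vertices of $R$. The rest of $R$ is connected, so it lies in one clique $E_i$ and has at most two vertices. Again $|R|=4$.

Since the five-cycle is self-complementary, it remains to exclude a hole $R$ of length at least six in $\overline G$. In $\overline G$:

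- the conflicts form a matching, and are the only edges inside $C$;
- $E_0$ and $E_1$ are stable sets with all edges between them;
- the neighbours in $C$ of each $e\in E_i$ are its two ends.

Thus $\overline G[C\cup E_i]$ is obtained from $F_i$ by subdividing every edge and then adding the conflicts. Each conflict is a pendant edge of this graph, so the graph is a forest. Hence $R$ meets both $E_0$ and $E_1$.

Now $R\cap(E_0\cup E_1)$ induces a connected complete bipartite subgraph of $R$, which must be a path with at most three vertices. The rest of $R$ is a path in $\overline G[C]$, so it has at most two vertices. Therefore $|R|\le5$, a contradiction. ∎

### 4.2 Encoding satisfiability

**Proposition 8.** *Given a 3-CNF formula $\varphi$ with $n$ variables and $m$ clauses, one can construct in polynomial time a system with $|C|=O(n+m)$ that has a core if and only if $\varphi$ is satisfiable.*

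*Proof.* We may assume that $m\ge1$ and that no clause is empty. Let $W$ be the set of $2n$ literals, and put $k=\max(n,m)$. List sets $A_1,\dots,A_{2k}\subseteq W$, with repetitions if necessary, so that the odd-indexed sets run through the clauses and the even-indexed sets run through the pairs $\{x,\neg x\}$. Write $\bar j$ for $j \bmod 2$.

The formula is satisfiable if and only if
$$\text{there are disjoint }W_0,W_1\subseteq W\text{ with }W_{\bar j}\cap A_j\ne\emptyset\text{ for all }j.\tag{3}$$
Indeed, given a satisfying assignment, let $W_1$ be the true literals and $W_0$ the false ones. Conversely, if (3) holds, then $W_1$ meets every clause and includes no complementary pair.

*Construction.* The set $C$ consists of the following distinct vertices:

- $p_{w,i}$, $s_{w,i}$, $t_{w,i}$ for $w\in W$ and $i\in\{0,1\}$;
- $q_{w,j}$, $q'_{w,j}$ for $1\le j\le 2k$ and $w\in A_j$;
- $h_1,\dots,h_{2k}$, $d_0,\dots,d_{2k}$, and $g,g',g''$.

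The conflicts are the pairs $\{p_{w,0},p_{w,1}\}$. The edges of the forests are those of the trees in the table, where $w\in W$, $i\in\{0,1\}$ and $1\le j\le2k$. An *inner* vertex is a non-leaf. The inner vertices of a path may be placed in any order.

| Tree | Forest | Inner vertices | Leaves |
|---|---|---|---|
| path $L_{w,i}$ | $F_i$ | $p_{w,i}$, and $q_{w,j},q'_{w,j}$ for all $j$ with $\bar j=i$ and $w\in A_j$ | $s_{w,i},\ t_{w,i}$ |
| star $Y_j$ | $F_{1-\bar j}$ | $h_j$ | $q_{w,j},q'_{w,j}$ for all $w\in A_j$ |
| path $R_j$ | $F_{\bar j}$ | $d_j$ | $d_{j-1},\ h_j$ |
| path $P_0$ | $F_0$ | $g$, $d_0$, and all $s_{w,1},t_{w,1}$ | $g',\ g''$ |
| path $P_1$ | $F_1$ | $g'$, $g''$, and all $s_{w,0},t_{w,0}$ | $g,\ d_{2k}$ |

Every vertex is an inner vertex of exactly one tree. The vertices $p_{w,i}$ lie in no other tree. Every other vertex is a leaf of exactly one further tree, and that tree is assigned to the other forest. So trees assigned to the same $F_i$ are vertex-disjoint, and $p_{w,i}$ is isolated in $F_{1-i}$. We have therefore defined a system, and $|C|=O(n+m)$.

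The degree condition for a core $X$ now says that each vertex of $X$ has at least two neighbours in $X$ within the tree where it is inner. Equivalently:

(a) if $X$ contains an inner vertex of one of the paths $L_{w,i},R_j,P_0,P_1$, then it contains that whole path;

(b) if $h_j\in X$, then $X$ contains at least two leaves of $Y_j$.

*From (3) to a core.* Obtain $X$ from $C$ by deleting the inner vertices of every path $L_{w,i}$ with $w\notin W_i$. The set $X$ is nonempty, and it includes no conflict because $W_0\cap W_1=\emptyset$. All the other paths in (a) lie entirely in $X$, so (a) holds. For each $j$, choose $w\in W_{\bar j}\cap A_j$. Then $q_{w,j},q'_{w,j}\in X$, so (b) holds.

*From a core to (3).* Let $X$ be a core. Call a tree *active* if $X$ contains one of its inner vertices. Some tree is active, since $X\neq\emptyset$. Conditions (a) and (b) give four implications.

- If $R_j$ is active, then $h_j\in X$, so $Y_j$ is active.
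- If $Y_j$ is active, then $L_{w,\bar j}$ is active for some $w\in A_j$.
- If $L_{w,i}$ is active, then $s_{w,i}\in X$, so $P_{1-i}$ is active.
- If $P_0$ is active, then $g'\in X$, so $P_1$ is active.

In all cases $P_1$ is active, so $d_{2k}\in X$. Applying (a) to $R_{2k},R_{2k-1},\dots,R_1$ in turn shows that every $h_j$ lies in $X$. Hence, for each $j$, some $L_{w,\bar j}$ with $w\in A_j$ is active, and then $p_{w,\bar j}\in X$.

Put $W_i=\{w:p_{w,i}\in X\}$. These two sets are disjoint because $X$ includes no conflict, so they satisfy (3). ∎

**Proof of Theorem 1.** Let $G_\varphi$ be the graph of the system from Proposition 8. It can be built in polynomial time. By Propositions 6 and 8, it is strongly perfect if and only if $\varphi$ is unsatisfiable. By Proposition 7, it is weakly chordal and covered by three cliques. Proposition 5 gives membership in coNP. ∎

## 5. Minimal obstructions are universal

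The next proposition carries the forcing idea of [4] over to arbitrary graphs and arbitrary sets of excluded vertices. It also makes every vertex of the construction essential.

**Proposition 9.** *Given a graph $J$ on $n$ vertices and a set $Z\subseteq V(J)$, one can construct in polynomial time a graph $M=M(J,Z)$ on $12n-|Z|$ vertices such that:*

1. *$J$ is a proper induced subgraph of $M$;*
2. *all proper induced subgraphs of $M$ are strongly perfect if and only if $J$ is strongly perfect;*
3. *$M$ has a strong stable set if and only if $J$ has a strong stable set disjoint from $Z$.*

*Proof.* Add $2n$ isolated vertices to $J$, obtaining $J^+$. Label its vertices $v_i$, with indices modulo $3n$, so that the vertices of $J$ receive the indices divisible by three. For every $i$, the vertices $v_{i-2},v_{i-1},v_i$ are then distinct and pairwise non-adjacent.

Let $B_i$ be an edge $x_iy_i$ if $v_i\in Z$, and a three-vertex path $z_i$–$x_i$–$y_i$ otherwise. Let $B$ be obtained from $J^+$ by substituting $B_i$ for $v_i$, for all $i$.

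To form $M$, add a clique $K$ with $3n$ vertices $c_i$. Add all edges between $K$ and $B$ except
$$c_ix_i,\quad c_iy_i,\quad c_{i+1}x_i\quad\text{(for all } i),\qquad c_{i+2}y_i\quad\text{(for } v_i\in Z).$$
The graph $M$ has $12n-|Z|$ vertices. The vertices $x_i$ with $3\mid i$ induce a copy of $J$, which proves statement 1.

Put $b_i=c_{i+1}$. Put $a_i=c_{i+2}$ if $v_i\in Z$, and $a_i=z_i$ otherwise. In $M$ we have
$$N[x_i]\setminus N[y_i]=\{a_i\},\qquad N[y_i]\setminus N[x_i]=\{b_i\}.\tag{4}$$
The set $O_i=\{a_i,x_i,y_i,b_i\}$ induces a hole, and $O_i\cup\{c_i\}$ induces a clown with hat $c_i$.

**Claim.** *Let $c_i\in U\subseteq V(M)$. Then $M[U]$ has a strong stable set containing $c_i$ if and only if $O_i\not\subseteq U$.*

The non-neighbours of $c_i$ in $M$ are $x_i,y_i,x_{i-1}$, and also $y_{i-2}$ if $v_{i-2}\in Z$. By the choice of labelling, the only edge among them is $x_iy_i$. So Lemma 4 applies to $c_i$ in $M[U]$. A one-vertex component always has a leader. By (4), the component $\{x_i,y_i\}$, when present, lacks a leader exactly when $a_i,b_i\in U$. This proves the claim.

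*Statement 2.* One direction follows from statement 1. For the other, let $J$ be strongly perfect, and suppose that $M[U]$ has no strong stable set. We show that $U=V(M)$.

The graph $B$ is strongly perfect by (F3), so $U$ meets $K$. By the claim, $c_i\in U$ implies $O_i\subseteq U$, and in particular $c_{i+1}\in U$. Going around the cyclic order, we find that $U$ includes every $O_i$. These sets cover $V(M)$.

*Statement 3.* Let $S$ be a strong stable set of $M$. By the claim, $S\cap K=\emptyset$, so $S$ is strong in $B$ by (F2). Put
$$T=\{v_i:S\cap V(B_i)\ne\emptyset\}.$$
This set is stable in $J^+$. If $Q$ is a maximal clique of $J^+$, then $\bigcup_{v_i\in Q}\{x_i,y_i\}$ is a maximal clique of $B$, so $Q$ meets $T$. Hence $T\cap V(J)$ is strong in $J$.

Suppose that $v_i\in T\cap Z$. Then $a_i,b_i\in K$, and $S$ contains exactly one of $x_i,y_i$. Assume that $y_i\in S$. The clique $\{x_i,a_i\}$ is disjoint from $S$, so by (F1) some $s\in S$ is adjacent to both its members. We have $s\ne y_i$, because $y_i$ is not adjacent to $a_i$. Since $S$ is stable, $s\in N[x_i]\setminus N[y_i]=\{a_i\}$, a contradiction. The case $x_i\in S$ is symmetric, using the clique $\{y_i,b_i\}$. So $T\cap Z=\emptyset$.

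Conversely, suppose that $J$ has a strong stable set disjoint from $Z$. Adding the $2n$ new vertices gives a strong stable set $T$ of $J^+$ disjoint from $Z$. The set
$$S=\bigcup_{v_i\in T}\{y_i,z_i\}$$
is stable in $M$. Let $Q$ be a clique of $M$ disjoint from $S$. The set $\{v_j:Q\cap V(B_j)\ne\emptyset\}$ is a clique of $J^+$, possibly empty. Extend it to a maximal clique, and let $v_i$ be a member of $T$ in that clique.

The vertex $z_i$ is complete to $K$, and to every $B_j$ with $j\ne i$ that meets $Q$. It is also adjacent to $x_i$, the only vertex of $B_i$ that can lie in $Q$. So $z_i$ is complete to $Q$, and $S$ is strong by (F1). ∎

**Proof of Theorem 2.** Let $J$ be strongly perfect, and take $Z=V(J)$. No strong stable set of $J$ avoids $Z$. By Proposition 9, $M(J,Z)$ is a minimal obstruction on $11n$ vertices that contains $J$.

Bipartite graphs are strongly perfect: in each component, take a nonempty side. There are at least $2^{\lfloor n^2/4\rfloor}$ bipartite graphs on the vertex set $\{1,\dots,n\}$. A fixed graph on $11n$ vertices contains induced copies of at most $(11n)^n$ of them. So there are at least
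$$2^{\lfloor n^2/4\rfloor}/(11n)^n=2^{\Omega(n^2)}$$
non-isomorphic minimal obstructions on $11n$ vertices. ∎

## 6. Recognizing minimal obstructions

We use a standard graph, which also underlies Zang's reduction [15]; see [9, Section 3]. For a 3-CNF formula $\varphi$, let $H_\varphi$ have vertex set $W\cup I$, where $W$ is the set of literals and $I$ is the set of clauses. Two distinct literals are adjacent unless they are complementary. The set $I$ is stable. A clause is adjacent to exactly those literals that it does not contain.

**Lemma 10.** *The graph $H_\varphi$ is strongly perfect. It has a strong stable set disjoint from $W$ if and only if $\varphi$ is unsatisfiable.*

*Proof.* Let $H$ be an induced subgraph of $H_\varphi$. If $H$ contains no literal, then $V(H)$ is a strong stable set. Otherwise choose a variable $x$ such that $P=\{x,\neg x\}\cap V(H)$ is nonempty. Let $S$ consist of $P$ and all clauses of $H$ with no neighbour in $P$. This set is stable.

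A clique $Q$ of $H$ disjoint from $S$ contains at most one clause. If it contains one, that clause has a neighbour in $P$, and this neighbour is complete to $Q$. Otherwise every vertex of $P$ is complete to $Q$. So $S$ is strong by (F1).

A strong stable set disjoint from $W$ exists if and only if $I$ is strong. By (F1), this means that every clique of literals is disjoint from some clause. The maximal cliques of $H_\varphi[W]$ are the sets of true literals of the truth assignments. So $I$ is strong exactly when every assignment falsifies a clause. ∎

**Proof of Theorem 3.** A graph $G$ with at least two vertices is a minimal obstruction exactly when $G$ is not strongly perfect and every $G-v$ is strongly perfect. By Proposition 5, the first condition is in NP and the second is in coNP. So the problem is in DP.

It is DP-complete to decide, given 3-CNF formulas $\varphi$ and $\psi$, whether $\varphi$ is satisfiable and $\psi$ is unsatisfiable [12]. Let $J$ be the disjoint union of $H_\varphi$ and the graph $G_\psi$ from Section 4. Let $Z$ be the set of literal vertices of $H_\varphi$, and put $M=M(J,Z)$.

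If $\psi$ is satisfiable, then $J$ is not strongly perfect. As $J$ is a proper induced subgraph of $M$, the graph $M$ is not a minimal obstruction.

If $\psi$ is unsatisfiable, then $J$ is strongly perfect, and so are all proper induced subgraphs of $M$. Also $G_\psi$ has a strong stable set. By Proposition 9 and Lemma 10, $M$ then has a strong stable set if and only if $\varphi$ is unsatisfiable.

Hence $M$ is a minimal obstruction if and only if $\varphi$ is satisfiable and $\psi$ is unsatisfiable. ∎

## 7. Sharpness and remaining questions

**Stability number two.** A graph with stability number at most two is claw-free. By Wang's theorem [14, 4], a claw-free graph is strongly perfect if and only if it contains no odd hole, no antihole of length at least six, and no odd prism, handcuff or eye mask (see [4] for the definitions). The members of this list with stability number two are exactly the antiholes of length at least five. So it suffices to test the complement for a hole of length at least five, which takes polynomial time. The number three in Theorem 1 is therefore best possible unless P = NP.

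**Running time.** Checking the definition directly takes time $2^{O(N)}$ on a graph with $N$ vertices. The graph $G_\varphi$ has fewer than $3|C|=O(n+m)$ vertices. Under the Exponential Time Hypothesis, 3-SAT has no $2^{o(n+m)}$-time algorithm [10]. Under that hypothesis, strong perfection therefore has no $2^{o(N)}$-time algorithm, even on the class in Theorem 1.

**Sparse classes.** Our constructions use large, heavily overlapping cliques. They do not determine the complexity of recognition for graphs of bounded clique number, or for diamond-free graphs, a special case raised in [2].
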